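\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Ga{{\mathfrak{a}}}
\def\Gb{{\mathfrak{b}}}
\def\Gg{{\mathfrak{g}}}
\def\Gh{{\mathfrak{h}}}
\def\Gp{{\mathfrak{p}}}
\def\BC{{\mathbf{C}}}
\def\BZ{{\mathbf{Z}}}
\def\CN{{\mathcal{N}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RInd}{\operatorname{\mathit{R}Ind}}

\begin{document}
\title[Exceptional weights and an induced module]
{Exceptional weights and an induced module for a quantum group of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

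\begin{abstract}
We give a short proof of Tanisaki's description of the module induced from the quantized coordinate algebra of a Borel subgroup, with the adjoint action, in type $A$. The proof is a triangularity argument with $n!$ one-dimensional modules. It needs no restriction on the base field or on the quantum parameter.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Tanisaki's work \cite{T2}, \cite{T3}, \cite{T4} on quantized flag manifolds reduces a derived equivalence of Beilinson-Bernstein type at roots of unity, and with it Lusztig's multiplicity conjecture for non-restricted modules, to the computation of one induced module. A weak form of the expected answer was obtained in \cite{T3} for roots of unity of prime power order, and type $A$ was settled in \cite{T}. The purpose of this note is to give a simpler proof of the main theorem of \cite{T}.

\subsection{}
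Let $G$ be a connected reductive group over $\BC$ with derived group $SL_n(\BC)$. Fix a Borel subgroup $B$ and a maximal torus $H\subset B$, with Weyl group $W$. Let $K$ be a field and $\zeta\in K^\times$. We write $O_\zeta(G)$, $O_\zeta(B)$, $O_\zeta(H)$ for the quantized coordinate algebras over $K$ at $q=\zeta$, and $\Ind$ for induction from $O_\zeta(B)$-comodules to $O_\zeta(G)$-comodules. The subscript $\ad$ indicates the adjoint action, and $W\circ$ a twisted action of $W$.

\begin{theorem}\label{thm:intro}
For every field $K$ and every $\zeta\in K^\times$ we have
\[
R^p\Ind(O_\zeta(B)_{\ad})\cong
\begin{cases}
O_\zeta(G)_{\ad}\otimes_{O_\zeta(H)^{W\circ}}O_\zeta(H)&(p=0),\\
0&(p>0).
\end{cases}
\]
\end{theorem}

In \cite[Theorem 1.2]{T} this is proved when $\zeta$ is transcendental over the prime field, or $\zeta^2$ has finite order at least $n$. Our isomorphism is the same canonical map (see Theorem \ref{thm:main}).

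\subsection{}
The argument of \cite{T} is an induction on $n$ through a maximal parabolic subgroup $P$. It resolves $O_\zeta(P)$ by an explicit Koszul complex, whose exactness is proved with PBW bases and an Ore localization of $O_\zeta(G)$. It then applies a Borel-Weil-Bott theorem for small weights, and uses a second family of resolutions to identify the canonical map.

We do not construct a resolution of $O_\zeta(B)$, and we use no generators or relations of $O_\zeta(G)$. Instead we keep the left and right actions on $O_\zeta(B)$ separate. We take an ordered set $\Sigma$ of $n!$ weights and the map of bimodules
\[
\theta:\bigoplus_{\nu\in\Sigma}O_\zeta(G)(\nu,-\nu)\to O_\zeta(B),
\qquad
(\varphi_\nu)\mapsto\sum_\nu\res(\varphi_\nu)\chi_\nu,
\]
where $(\nu,-\nu)$ denotes a twist of the two actions by characters. Twisting a bimodule by $(-\lambda,\mu)$ and inducing on both sides gives a square array of functors $\Gamma_{\lambda\mu}$ ($\lambda,\mu\in\Sigma$). It is almost immediate that $\Gamma_{\lambda\mu}$ kills the cone of $\theta$ for $\lambda\leqq\mu$. The main point, Proposition \ref{prop:trace}, is that such a ``strictly triangular'' complex has ``trace'' zero: derived induction kills it for the adjoint action. This gives the higher vanishing and the canonical isomorphism together.

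Apart from formal properties of induction, we quote two vanishing results: Kempf's theorem for the trivial weight, and the rank one vanishing for the weight $-1$.

\subsection{}
The ideas come from the following sources. At $q=1$ the weights in $\Sigma$ give the exceptional collection of line bundles obtained by viewing the flag manifold as a tower of projective bundles (Beilinson \cite{Be}, Orlov \cite{O}). Our Lemmas \ref{lem:orth} and \ref{lem:gen} adapt the usual arguments, the first in the manner of Demazure \cite{D}. A Koszul complex thus still appears, but only the finite one made of exterior powers. Decompositions of the derived category of $B$-modules which are linear over $G$-modules are studied for algebraic groups by Samokhin and van der Kallen \cite{SK}. Proposition \ref{prop:trace} is modelled on the additivity of Hochschild homology for semiorthogonal decompositions (see Kuznetsov \cite{Ku}), and on the view of the adjoint quotient of $B$ as a loop space (see Ben-Zvi and Nadler \cite{BN}). No result of these papers, or of \cite{T}, is used in the proof.

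Type $A$ enters through the construction of $\Sigma$. We make no claim about the other types.

\subsection{}
Section \ref{sec:QG} fixes conventions. Section \ref{sec:Ind} treats induction in one and in two variables. The two properties of $\Sigma$ are established in Section \ref{sec:Sigma}, and the theorem is proved in Section \ref{sec:main}.

\subsection{}
Unadorned tensor products are over $K$. In a Hopf algebra we write $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$, and $\varepsilon$, $S$ denote the counit and the antipode. Restriction functors are omitted from the notation.

\section{Quantum groups of type $A$}\label{sec:QG}

\subsection{}
Let $\Lambda$ be the character lattice of $H$ and $\alpha_1,\dots,\alpha_{n-1}$ the simple roots, chosen so that $B$ corresponds to the negative roots. As the derived group is simply connected, we can fix $\epsilon_1,\dots,\epsilon_n\in\Lambda$ with
\[
\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad
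\langle\epsilon_r,\alpha_i^\vee\rangle=\delta_{r,i}-\delta_{r,i+1}.
\]

Let $U_\zeta(\Gg)$ be Lusztig's divided power form of the quantized enveloping algebra, specialized at $q=\zeta\in K$, with the conventions of \cite[Section 2]{T}. It is generated by the divided powers $e_i^{(r)}$, $f_i^{(r)}$ and a Cartan part $U_\zeta(\Gh)$, which contains an element $k_\gamma$ for each cocharacter $\gamma$. With $k_i=k_{\alpha_i^\vee}$ we have
\[
\Delta(k_\gamma)=k_\gamma\otimes k_\gamma,\quad
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\]
The Hopf subalgebra $U_\zeta(\Gb)$ is generated by $U_\zeta(\Gh)$ and all the $f_j^{(r)}$. Adjoining the $e_i^{(r)}$ for one $i$ gives $U_\zeta(\Gp_i)$, which corresponds to a minimal parabolic subgroup $P_i$.

The weights $\lambda\in\Lambda$ give distinct characters $\chi_\lambda$ of $U_\zeta(\Gh)$, with $\chi_\lambda(k_\gamma)=\zeta^{\langle\lambda,\gamma\rangle}$. We extend $\chi_\lambda$ to $U_\zeta(\Gb)$ by $\chi_\lambda(f_i^{(r)})=0$ for $r>0$, and call the resulting one-dimensional module $K_\lambda$. It extends to $U_\zeta(\Gg)$ if $\lambda$ is orthogonal to all coroots.

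\subsection{}
Let $A$ be one of $G$, $P_i$, $B$, $H$, with Lie algebra $\Ga$. By an \emph{$A$-module} we mean a locally finite left $U_\zeta(\Ga)$-module which is the sum of its weight spaces for the $\chi_\lambda$. The matrix coefficients of finite-dimensional $A$-modules span the Hopf algebra $O_\zeta(A)\subset U_\zeta(\Ga)^*$, and $A$-modules are the same as right $O_\zeta(A)$-comodules. The product, the bimodule structure and the adjoint action are given by
\begin{gather*}
\langle\varphi\psi,u\rangle=\langle\varphi\otimes\psi,\Delta(u)\rangle,
\qquad
\langle u_1\varphi u_2,u\rangle=\langle\varphi,u_2uu_1\rangle,\\
\ad(u)(\varphi)=\sum u_{(0)}\,\varphi\,S^{-1}(u_{(1)}).
\end{gather*}
We have
\begin{equation}\label{eq:Leibniz}
u(\varphi\psi)=\sum(u_{(0)}\varphi)(u_{(1)}\psi),\qquad
(\varphi\psi)u=\sum(\varphi u_{(0)})(\psi u_{(1)}).
\end{equation}
Consequently $\ad(u)(\varphi z)=\ad(u)(\varphi)z$ if $z$ is $\ad$-invariant. In particular the $\ad$-invariant elements of $O_\zeta(G)$ form a subalgebra $Z$, and right multiplication by $Z$ commutes with the adjoint action.

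Let $\res:O_\zeta(G)\to O_\zeta(B)$ be the restriction, and regard $O_\zeta(H)=\bigoplus_\lambda K\chi_\lambda$ as a subalgebra of $O_\zeta(B)$. Then
\begin{equation}\label{eq:Binv}
\text{the $\ad$-invariant subspace of $O_\zeta(B)$ is $O_\zeta(H)$.}
\end{equation}
Indeed, each $\chi_\lambda$ is invariant. Conversely, a matrix coefficient formed from a vector of weight $\lambda$ and a linear form on the $\mu$-weight space has adjoint weight $\lambda-\mu$. For $\lambda=\mu$ it is a multiple of $\chi_\lambda$, because the $f_i^{(r)}$ with $r>0$ lower weights.

Let $2\rho^\vee$ be the sum of the positive coroots. The twisted action of $W$ on $O_\zeta(H)$ is defined by
\begin{equation}\label{eq:twisted}
w\circ\tilde\chi_\lambda=\tilde\chi_{w\lambda},
\qquad\text{where }\;
\tilde\chi_\lambda=\zeta^{-\langle\lambda,2\rho^\vee\rangle}\chi_\lambda.
\end{equation}

\begin{remark}
The formula printed in \cite[5.5]{T} has the opposite sign in the exponent. There, as here, $O_\zeta(H)^{W\circ}$ stands for the image of $Z$. With the above conventions this requires the sign in \eqref{eq:twisted}, as we verify in \ref{subsec:inv}.
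\end{remark}

\subsection{}\label{subsec:ext}
For $0\leqq j\leqq n$ let $E^j$ be the $j$-th quantum exterior power of the vector representation. This minuscule $G$-module has the following description (see \cite[5A.1]{J}). It has a basis $v_T$ indexed by the $j$-element subsets $T$ of $\{1,\dots,n\}$, and $v_T$ has weight $\sum_{r\in T}\epsilon_r$. If $i\in T$ and $i+1\notin T$, then $f_iv_T=v_{T'}$ and $e_iv_{T'}=v_T$, where $T'$ is obtained by replacing $i$ with $i+1$. In all other cases $e_i$ and $f_i$ kill the basis vector. The higher divided powers act by zero.

For $1\leqq m\leqq n$ the $v_T$ with $T\not\subset\{1,\dots,m\}$ span a $B$-submodule of $E^j$. Denote the quotient by $E_m^j$, and put $E_m^{-1}=0$. Thus
\[
E_n^j=E^j,\qquad E_m^0=K,\qquad E_m^m=K_{\epsilon_1+\dots+\epsilon_m},\qquad E_m^j=0\quad(j>m).
\]
For a $B$-module $M$, the element $f_i^{(r)}$ acts on $K_\mu\otimes M$ as $1\otimes f_i^{(r)}$, and on $M\otimes K_\mu$ as $\zeta^{-r\langle\mu,\alpha_i^\vee\rangle}f_i^{(r)}\otimes1$. Hence for $m\geqq2$ we have exact sequences of $B$-modules
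\begin{equation}\label{eq:ses}
0\to K_{\epsilon_m}\otimes E_{m-1}^{j-1}\to E_m^j\to E_{m-1}^j\to0,
\end{equation}
the first map being $1\otimes v_T\mapsto v_{T\cup\{m\}}$. Tensoring on the left with $K_{(m-j)\epsilon_m}$ and splicing, we get the exact sequence
\begin{equation}\label{eq:les}
0\to K_{m\epsilon_m}\otimes E_m^0\to K_{(m-1)\epsilon_m}\otimes E_m^1\to\cdots\to K_{\epsilon_m}\otimes E_m^{m-1}\to E_m^m\to0.
\end{equation}
Moreover $f_i$ acts by zero on $E_{m-1}^j$ for $i\geqq m-1$, while $\langle\epsilon_m,\alpha_i^\vee\rangle=0$ for $i<m-1$. So the flip is an isomorphism
\begin{equation}\label{eq:flip}
K_{a\epsilon_m}\otimes E_{m-1}^j\cong E_{m-1}^j\otimes K_{a\epsilon_m}\qquad(a\in\BZ).
\end{equation}

\section{Induction functor}\label{sec:Ind}

\subsection{}
Let $D(A)$ be the bounded below derived category of $A$-modules. The following are formal facts about comodules (see \cite{APW}). The module $O_\zeta(A)$, with the left regular action, satisfies $\Hom_A(M,O_\zeta(A))\cong M^*$. The injective $A$-modules are the direct summands of direct sums of copies of it. For $P=G$ or $P_i$, restriction to $B$ has a right adjoint $\Ind_B^P$, and $\RInd_B^P$ is right adjoint to the restriction $D(P)\to D(B)$. Derived induction is transitive. It satisfies the \emph{tensor identities}: for $Y\in D(P)$ and $X\in D(B)$ the canonical maps
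\[
Y\otimes\RInd_B^P(X)\to\RInd_B^P(Y\otimes X),\qquad
\RInd_B^P(X)\otimes Y\to\RInd_B^P(X\otimes Y)
\]
are isomorphisms. We write $\Ind=\Ind_B^G$.

We quote two results which are not formal.

\begin{proposition}\label{prop:quoted}
\begin{itemize}
\item[(i)] We have $\Ind(K)=K$ and $R^p\Ind(K)=0$ for $p>0$.
\item[(ii)] If $\langle\mu,\alpha_i^\vee\rangle=-1$, then $\RInd_B^{P_i}(K_\mu)=0$.
\end{itemize}
\end{proposition}

Part (i) is the weight $0$ case of the quantum Kempf vanishing theorem, which holds for all $K$ and $\zeta$ (\cite{APW}, \cite{Wo}, \cite{RH}). Part (ii) belongs to the rank one computation of \cite[Section 4]{APW}; see \cite{A} for arbitrary roots of unity. Under the hypothesis of \cite{T}, both are also special cases of the Borel-Weil-Bott theorems of \cite{APW} and \cite{A}. It is enough to know them for $SL_n$. Indeed, modules decompose according to the cosets of the root lattice in $\Lambda$, and within a coset a weight is determined by its values on the coroots.

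By (i) and the tensor identity,
\begin{equation}\label{eq:unit}
\text{the unit $Y\to\RInd(Y)$ is an isomorphism for $Y\in D(G)$.}
\end{equation}

\subsection{}\label{subsec:two}
Let $A,A'\in\{B,G\}$. An \emph{$A\times A'$-module} is a vector space with commuting structures of an $A$-module and an $A'$-module, that is, a comodule over $O_\zeta(A)\otimes O_\zeta(A')$. Let $D(A\times A')$ be the bounded below derived category of these modules.

Applying $\Ind$ to the first action, and carrying the second along, gives a functor $\Ind_1$ which is right adjoint to restriction in the first variable. An injective $A\times A'$-module is injective for each action separately. Hence
\[
\RInd_1:D(B\times A')\to D(G\times A')
\]
becomes $\RInd$ when the second action is forgotten. In particular, whether $\RInd_1$ kills an object, or inverts a morphism, depends only on the first action. The same remarks apply to $\RInd_2$. We have
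\[
\RInd_1\RInd_2\cong\RInd_2\RInd_1,
\]
since both are right adjoint to the restriction $D(G\times G)\to D(B\times B)$.

If $X$ is a $B\times B$-module or a $G\times G$-module, let $X_{\ad}$ be the space $X$ with the single action obtained through $\Delta$. For $\lambda,\mu\in\Lambda$ and a $B\times B$-module $X$, let $X(\lambda,\mu)$ be the space $X$ with the first action of $X\otimes K_\lambda$ and the second action of $K_\mu\otimes X$. The twist $(0,\mu)$ also makes sense for $G\times B$-modules. Twists compose additively. Since the two characters in the middle cancel,
\begin{equation}\label{eq:cancel}
X(\lambda,-\lambda)_{\ad}=X_{\ad}.
\end{equation}

\begin{lemma}\label{lem:TI}
For $Y\in D(G\times B)$ we have $\RInd(Y_{\ad})\cong(\RInd_2Y)_{\ad}$.
\end{lemma}

\begin{proof}
For a $G\times B$-module $Y$, the counit $\Ind_2Y\to Y$ gives by adjunction a natural map $(\Ind_2Y)_{\ad}\to\Ind(Y_{\ad})$. Suppose that $Y$ is the outer tensor product of a $G$-module $M$ and $O_\zeta(B)$. Then $Y_{\ad}=M\otimes O_\zeta(B)$. By the tensor identity this module is $\Ind$-acyclic and the map is bijective. Every injective $G\times B$-module is a direct summand of such a $Y$, so the lemma follows by taking an injective resolution.
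\end{proof}

\subsection{}
For $A=B,G$ we make $O_\zeta(A)$ an $A\times A$-module by
\[
(u\otimes u')\cdot\varphi=u\,\varphi\,S^{-1}(u').
\]
Then $O_\zeta(A)_{\ad}$ has its previous meaning, and $\res$ is a map of $B\times B$-modules.

\begin{lemma}\label{lem:O}
\begin{itemize}
\item[(i)] For $\nu\in\Lambda$ the map $\varphi\mapsto\varphi\chi_\nu$ is an isomorphism $O_\zeta(B)(\nu,-\nu)\to O_\zeta(B)$ of $B\times B$-modules.
\item[(ii)] $\RInd_2(\res)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The element $\chi_\nu$ is invertible, and \eqref{eq:Leibniz} gives
\begin{align*}
u(\varphi\chi_\nu)&=\sum\chi_\nu(u_{(1)})\,(u_{(0)}\varphi)\chi_\nu,\\
(\varphi\chi_\nu)S^{-1}(u)&=\sum\chi_{-\nu}(u_{(0)})\,(\varphi S^{-1}(u_{(1)}))\chi_\nu.
\end{align*}

(ii) The bijection $\varphi\mapsto\varphi\circ S^{-1}$ commutes with $\res$ and turns the second action into the left regular action. For the latter $O_\zeta(B)$ is injective, and the map $O_\zeta(G)\to\Ind(O_\zeta(B))$ adjoint to $\res$ is bijective, since both sides represent $M\mapsto M^*$. Now use \eqref{eq:unit}.
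\end{proof}

\section{Exceptional weights}\label{sec:Sigma}

\subsection{}
Set
\[
\Sigma=\{a_1\epsilon_1+\dots+a_n\epsilon_n\mid a_m\in\BZ,\ 0\leqq a_m<m\}.
\]
Since $a_1=0$, pairing with the coroots recovers the $a_m$. Thus $\Sigma$ has $n!$ elements. We order it lexicographically by $(a_1,\dots,a_n)$.

\begin{lemma}\label{lem:orth}
If $\lambda<\mu$ in $\Sigma$, then $\RInd(K_{\mu-\lambda})=0$.
\end{lemma}

\begin{proof}
If $\lambda$ and $\mu$ first differ in the coordinate $a_{i+1}$, then $\nu=\mu-\lambda$ satisfies
\begin{equation}\label{eq:cond}
\langle\nu,\alpha_j^\vee\rangle=0\quad(j<i),\qquad
-i\leqq\langle\nu,\alpha_i^\vee\rangle\leqq-1.
\end{equation}
We show by induction on $i$ that $\RInd(K_\nu)=0$ for every $\nu\in\Lambda$ satisfying \eqref{eq:cond}.

Put $a=-\langle\nu,\alpha_i^\vee\rangle$. Let $V$ be the two-dimensional $P_i$-subquotient of $E^1$ with weights $\epsilon_i$, $\epsilon_{i+1}$, and set
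\[
M=V^{\otimes(a-1)}\otimes K_{\nu-(a-1)\epsilon_{i+1}}.
\]
The weight of the last factor has value $-1$ on $\alpha_i^\vee$. Hence $\RInd(M)=0$ by Proposition \ref{prop:quoted} (ii), the tensor identity and transitivity. The lowest weight space of $M$ is a submodule $K_\nu$, and $M/K_\nu$ is filtered by modules $K_{\nu+t\alpha_i}$ with $0<t<a$. If $i=1$ there is no such $t$. If $i>1$ these weights satisfy \eqref{eq:cond} for $i-1$. In both cases $\RInd(M/K_\nu)=0$, and so $\RInd(K_\nu)=0$.
\end{proof}

\subsection{}
The second property says that the $K_\lambda$ with $\lambda\in\Sigma$ detect all objects.

\begin{lemma}\label{lem:gen}
Let $X\in D(B)$. If $\RInd(X\otimes K_{-\lambda})=0$ for all $\lambda\in\Sigma$, then $X=0$.
\end{lemma}

\begin{proof}
Define triangulated subcategories $\CN_n\supset\dots\supset\CN_1$ of $D(B)$ by
\begin{align*}
\CN_n&=\{Y\mid\RInd(Y)=0\},\\
\CN_{m-1}&=\{Y\mid Y\otimes K_{-a\epsilon_m}\in\CN_m\text{ for }0\leqq a<m\}.
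\end{align*}
The hypothesis says that $X\in\CN_1$. Put $\Lambda_m=\{\mu\in\Lambda\mid\langle\mu,\alpha_i^\vee\rangle=0\text{ for }i<m\}$. We claim that
\begin{center}
$\CN_m$ is stable under $-\otimes E_m^j$ for all $j$, and under $-\otimes K_\mu$ for all $\mu\in\Lambda_m$.
\end{center}
For $m=n$ this is the tensor identity. Assume it for some $m\geqq2$, let $Y\in\CN_{m-1}$, and write $Y_a=Y\otimes K_{a\epsilon_m}$.

Tensoring \eqref{eq:les} on the left with $Y_a$ gives an exact sequence of complexes with terms $Y_{a+m-j}\otimes E_m^j$ ($0\leqq j\leqq m$). The modules $E_m^0$ and $E_m^m$ at its ends are one-dimensional, with weights in $\Lambda_m$. Therefore, if $m$ consecutive $Y_a$ lie in $\CN_m$, so do the preceding one and the following one. Hence $Y_a\in\CN_m$ for all $a\in\BZ$. As $\Lambda_{m-1}=\BZ\epsilon_m+\Lambda_m$, it follows that $Y\otimes K_\mu\in\CN_{m-1}$ for $\mu\in\Lambda_{m-1}$.

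Next, \eqref{eq:ses} gives exact sequences
\[
0\to Y_{a+1}\otimes E_{m-1}^{j-1}\to Y_a\otimes E_m^j\to Y_a\otimes E_{m-1}^j\to0.
\]
By induction on $j$ we get $Y_a\otimes E_{m-1}^j\in\CN_m$ for all $a$ and $j$. By \eqref{eq:flip} this implies $Y\otimes E_{m-1}^j\in\CN_{m-1}$. The claim is proved.

Since $\Lambda_1=\Lambda$, the case $m=1$ gives $\RInd(X\otimes K_\mu)=0$ for every $\mu\in\Lambda$. If $X\ne0$, its lowest non-zero cohomology module $M$ has a one-dimensional submodule, say $K_{-\mu}$. Then $\RInd(X\otimes K_\mu)$ has the cohomology module $\Ind(M\otimes K_\mu)\supset\Ind(K)\ne0$, a contradiction.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{}
The precise form of Theorem \ref{thm:intro} is as follows.

\begin{theorem}\label{thm:main}
The map $\res$ identifies $Z$ with $O_\zeta(H)^{W\circ}$. We have $R^p\Ind(O_\zeta(B)_{\ad})=0$ for $p>0$, and the homomorphism of $G$-modules
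\[
\Upsilon:O_\zeta(G)_{\ad}\otimes_{O_\zeta(H)^{W\circ}}O_\zeta(H)\to\Ind(O_\zeta(B)_{\ad})
\]
adjoint to $\varphi\otimes\chi\mapsto\res(\varphi)\chi$ is bijective.
\end{theorem}

\subsection{}
For $\lambda,\mu\in\Sigma$ and $X\in D(B\times B)$ set
\[
\Gamma_{\lambda\mu}(X)=\RInd_2\RInd_1(X(-\lambda,\mu))\in D(G\times G).
\]
Lemma \ref{lem:orth} and the tensor identities show that for $\lambda<\mu$ in $\Sigma$
\begin{align}
\RInd_1(Y(\mu-\lambda,0))&=0\qquad(Y\in D(G\times B)),\label{eq:van1}\\
\RInd_2(Y(0,\mu-\lambda))&=0\qquad(Y\in D(B\times G)).\label{eq:van2}
\end{align}

\begin{proposition}\label{prop:trace}
Let $X\in D(B\times B)$. If $\Gamma_{\lambda\mu}(X)=0$ for all $\lambda\leqq\mu$ in $\Sigma$, then $\RInd(X_{\ad})=0$.
\end{proposition}

\begin{proof}
If $\RInd_1(X(-\nu,0))=0$ for all $\nu\in\Sigma$, then $X=0$ by Lemma \ref{lem:gen}. Otherwise let $\nu$ be the least element of $\Sigma$ for which
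\[
Y=\RInd_1(X(-\nu,0))\in D(G\times B)
\]
is non-zero. We use descending induction on $\nu$. Twisting the counit $Y\to X(-\nu,0)$, we obtain a distinguished triangle
\[
Y(\nu,0)\to X\to X'\xrightarrow{+1}.
\]

We first check that the induction hypothesis applies to $X'$. The functor $\RInd_1((-)(-\lambda,0))$ kills both $Y(\nu,0)$ and $X$ if $\lambda<\nu$, by \eqref{eq:van1} and the choice of $\nu$. If $\lambda=\nu$ it sends the first arrow to a left inverse of the unit $Y\to\RInd_1Y$, which is an isomorphism by \eqref{eq:unit}. Hence
\[
\RInd_1(X'(-\lambda,0))=0\qquad(\lambda\leqq\nu).
\]
Now let $\lambda\leqq\mu$. If $\lambda<\nu$, then $\Gamma_{\lambda\mu}(Y(\nu,0))=0$ by \eqref{eq:van1}. If $\lambda\geqq\nu$, then $\nu\leqq\mu$, so that
\[
\RInd_2(Y(0,\mu))\cong\Gamma_{\nu\mu}(X)=0.
\]
This vanishing is unaffected by restricting and twisting the first action, so again $\Gamma_{\lambda\mu}(Y(\nu,0))=0$. Thus $\Gamma_{\lambda\mu}(X')=0$ for all $\lambda\leqq\mu$, and by induction $\RInd(X'_{\ad})=0$.

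Finally, \eqref{eq:cancel} and Lemma \ref{lem:TI} give
\[
\RInd(Y(\nu,0)_{\ad})=\RInd(Y(0,\nu)_{\ad})
\cong\bigl(\RInd_2(Y(0,\nu))\bigr)_{\ad}\cong\Gamma_{\nu\nu}(X)_{\ad}=0.
\]
The triangle now shows that $\RInd(X_{\ad})=0$.
\end{proof}

\subsection{}
By Lemma \ref{lem:O} (i) we have maps of $B\times B$-modules
\[
\theta_\nu:O_\zeta(G)(\nu,-\nu)\to O_\zeta(B),\qquad\varphi\mapsto\res(\varphi)\chi_\nu.
\]
Let $\theta:\bigoplus_{\nu\in\Sigma}O_\zeta(G)(\nu,-\nu)\to O_\zeta(B)$ be their sum.

\begin{proposition}\label{prop:basis}
The morphism $\bigoplus_{\nu\in\Sigma}O_\zeta(G)_{\ad}\to\RInd(O_\zeta(B)_{\ad})$ adjoint to $\theta_{\ad}$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\lambda\leqq\mu$ in $\Sigma$. For $\nu\ne\mu$ we have
\[
\Gamma_{\lambda\mu}(O_\zeta(G)(\nu,-\nu))
=\RInd_2\RInd_1(O_\zeta(G)(\nu-\lambda,\mu-\nu))=0.
\]
This follows from \eqref{eq:van2} if $\nu<\mu$, and from \eqref{eq:van1} if $\nu>\mu\geqq\lambda$. For the remaining summand, Lemma \ref{lem:O} (i) identifies $\theta_\mu(-\lambda,\mu)$ with the twist of $\res$ by $(\mu-\lambda,0)$. By Lemma \ref{lem:O} (ii) this map is inverted by $\RInd_2$. Hence $\Gamma_{\lambda\mu}(\theta)$ is an isomorphism.

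Applying Proposition \ref{prop:trace} to the cone of $\theta$, we see that $\RInd(\theta_{\ad})$ is an isomorphism. Its source is $\bigoplus_\nu O_\zeta(G)_{\ad}$ by \eqref{eq:cancel} and \eqref{eq:unit}.
\end{proof}

\subsection{}\label{subsec:inv}
We finish the proof of Theorem \ref{thm:main}. The higher vanishing is contained in Proposition \ref{prop:basis}. Apply $\Hom_G(K,-)$ to the degree zero part of that proposition. By adjunction and \eqref{eq:Binv}, the map
\[
\bigoplus_{\nu\in\Sigma}Z\to O_\zeta(H),\qquad(z_\nu)\mapsto\sum_\nu\res(z_\nu)\chi_\nu
\]
is bijective. So $\res$ embeds $Z$ in $O_\zeta(H)$, and $O_\zeta(H)$ is free over $Z$ with basis $\{\chi_\nu\}_{\nu\in\Sigma}$. Proposition \ref{prop:basis} therefore says precisely that the canonical map
\[
O_\zeta(G)_{\ad}\otimes_ZO_\zeta(H)\to\Ind(O_\zeta(B)_{\ad})
\]
is bijective.

It remains to recover the known equality $\res(Z)=O_\zeta(H)^{W\circ}$. The element $g=k_{-2\rho^\vee}$ satisfies $S^2(u)=gug^{-1}$. For a finite-dimensional $G$-module $M$, the quantum trace $t_M(x)=\tr_M(gx)$ lies in $Z$, because
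\begin{align*}
\langle\ad(u)(t_M),x\rangle
&=\sum\tr_M\bigl(gS^{-1}(u_{(1)})xu_{(0)}\bigr)\\
&=\sum\tr_M\bigl(u_{(0)}S(u_{(1)})gx\bigr)=\varepsilon(u)t_M(x).
\end{align*}
Its restriction is $\sum_\lambda(\dim M_\lambda)\tilde\chi_\lambda$. Each dominant weight is the highest weight, with multiplicity one, of a tensor product of modules $E^j$ and a one-dimensional $G$-module. The characters of these products are $W$-invariant and unitriangular with respect to the orbit sums. Hence $O_\zeta(H)^{W\circ}\subset\res(Z)$.

Let $F$ and $F'$ be the fraction fields of $O_\zeta(H)$ and $\res(Z)$. Then $F^{W\circ}\subset F'\subset F$. We have $[F:F^{W\circ}]=|W|=n!$, while the $n!$ elements $\chi_\nu$ ($\nu\in\Sigma$) are linearly independent over $F'$. Thus $F'=F^{W\circ}$, and so $\res(Z)\subset O_\zeta(H)^{W\circ}$. This proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:intro}.\qed

\begin{thebibliography}{99}

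\bibitem{A}
Andersen, H. H.: The strong linkage principle for quantum groups at roots of 1. J. Algebra 260 (2003), 2--15.

\bibitem{APW}
Andersen, H. H., Polo, P., Wen, K.: Representations of quantum algebras. Invent. Math. 104 (1991), 1--59.

\bibitem{Be}
Beilinson, A. A.: Coherent sheaves on $\mathbf{P}^n$ and problems of linear algebra. Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{BN}
Ben-Zvi, D., Nadler, D.: Loop spaces and representations. Duke Math. J. 162 (2013), 1587--1619.

\bibitem{D}
Demazure, M.: A very simple proof of Bott's theorem. Invent. Math. 33 (1976), 271--272.

\bibitem{J}
Jantzen, J. C.: Lectures on quantum groups. Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

\bibitem{Ku}
Kuznetsov, A.: Hochschild homology and semiorthogonal decompositions. arXiv:0904.4330.

\bibitem{O}
Orlov, D. O.: Projective bundles, monoidal transformations, and derived categories of coherent sheaves. Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

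\bibitem{RH}
Ryom-Hansen, S.: A $q$-analogue of Kempf's vanishing theorem. Mosc. Math. J. 3 (2003), 173--187.

\bibitem{SK}
Samokhin, A., van der Kallen, W.: Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbf{Z}$. arXiv:2407.13653.

\bibitem{T2}
Tanisaki, T.: Differential operators on quantized flag manifolds at roots of unity II. arXiv:1101.5848.

\bibitem{T3}
Tanisaki, T.: Differential operators on quantized flag manifolds at roots of unity III. arXiv:2006.11491.

\bibitem{T4}
Tanisaki, T.: Quantized flag manifolds and non-restricted modules over quantum groups at roots of unity. arXiv:2109.03319.

\bibitem{T}
Tanisaki, T.: The Koszul complex and a certain induced module for a quantum group. arXiv:2212.12625.

\bibitem{Wo}
Woodcock, D.: Schur algebras and global bases: new proofs of old vanishing theorems. J. Algebra 191 (1997), 331--370.

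\end{thebibliography}
\end{document}
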